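\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fy}{\mathfrak y}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Inter model sets in locally compact groups}
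\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a translate of an inter model set, or of an almost model set, in a $\sigma$-compact locally compact group is a model set. Whenever it is, the internal space can be chosen second countable without losing regularity of the window. In every locally compact abelian group, all such translates are model sets. Among connected groups containing a model set, this property characterises the abelian and the compact ones. Without translation, almost model sets are model sets in every connected Lie group with linear Levi subgroup. In a connected simple Lie group that is not locally isomorphic to $\mathrm{SU}(n,1)$ with $n\ge2$, all inter model sets are model sets if and only if the group is linear or a double cover of a linear group.
\end{abstract}

\maketitle

\section{Motivation}

Let $G$ and $H$ be locally compact Hausdorff groups, not necessarily abelian. Let $\cL\subseteq G\times H$ be a \emph{lattice}, i.e., a discrete subgroup of finite covolume. If the projection of $\cL$ to $G$ is injective and its projection to $H$ is dense, then $(G,H,\cL)$ is a \emph{cut-and-project scheme}, or briefly a \emph{scheme}, with internal space $H$, compare \cite{BHP}. The scheme is \emph{uniform} if $\cL$ is cocompact. For abelian $G$, the group $H$ is abelian and the scheme is uniform, so that one recovers the classical notion.

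The lattice $\cL$ is the graph of a homomorphism $\star:L\to H$, the \emph{star map}, which is defined on a subgroup $L$ of $G$. For $W\subseteq H$ put
\[
\Lambda_W=\{x\in L: x^\star\in W\}\ .
\]
This is a \emph{model set} if the window $W$ is Borel, precompact and has non-empty interior. It is a \emph{regular model set} if moreover $\partial W$ is a Haar null set. For such windows, any $\Gamma$ with $\Lambda_{W^\circ}\subseteq\Gamma\subseteq\Lambda_{\overline W}$ is called an \emph{inter (regular) model set}. Translates of inter model sets occur in the hull of a model set and in the theory of substitutions, see \cite{RS}. One would therefore like to know whether they are model sets themselves.

\smallskip

The difficulty lies in the kernel of the star map. As an example, take a Fibonacci model set $\Lambda_W\subseteq\RR$ whose window is an open interval with endpoint $0$, and let $\Gamma=(\Lambda_W\times\ZZ)\cup\{(0,0)\}\subseteq\RR^2$. This is an inter regular model set for the star map $(x,n)\mapsto x^\star$. Every model set of that scheme has the period $(0,1)$, but $\Gamma$ does not. However, $\Gamma$ is a regular model set for the injective star map $(x,n)\mapsto(x^\star,n\sqrt2+\ZZ)$, with values in $\RR\times\TT$.

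Richard and Strungaru \cite[Thm.~2.9]{RS} showed that such a modification always exists for $G=\RR^d$. Any translate of an inter model set, and more generally of an almost model set, is then a model set in a scheme with injective star map and second countable internal space, and the regularity properties of the window are kept. Later, Lenz, Richard and Strungaru \cite{LRS} proved that inter regular model sets in $\sigma$-compact locally compact abelian groups are regular model sets, and they pointed out that their arguments do not depend on $\sigma$-compactness. Their internal space is built from the Bohr compactification of $G$ and need not be second countable.

\smallskip

In this article we drop commutativity. We find exactly two obstructions, one for the translation and one for the point set, and both can be read off from the point set without reference to a scheme. If they vanish, then the conclusions of \cite{RS} on the window and on second countability hold in full. This happens in all locally compact abelian groups.

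Most of our work goes into computing the obstructions in connected groups. Here the answer depends on the global topology of $G$. For instance, all inter model sets in the $m$-fold connected cover of $\mathrm{SL}_2(\RR)$ are model sets if $m\le2$. For $m\ge3$, adding a single boundary point to a suitable regular model set gives a set that is not a model set in any scheme.

\section{Setting and main results}

We use the following notion from \cite{RS}. A left Haar measure on $H$ is denoted by $m_H$.

\begin{defi}
Let $(G,H,\cL)$ be a scheme, and let $\varnothing\ne U\subseteq K\subseteq H$ with $U$ open and $K$ compact. Any $\Gamma$ with $\Lambda_U\subseteq\Gamma\subseteq\Lambda_K$ is a \emph{$(U,K)$-almost model set}. We consider two properties of the pair $(U,K)$:
\[
(T)\quad \overline U=K\ ,\qquad\qquad (M)\quad m_H(K\setminus U)=0\ .
\]
A window $W$ has property $(T)$ or $(M)$ if the pair $(W^\circ,\overline W)$ has it.
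\end{defi}

Thus $(T)$ and $(M)$ are topological and measure-theoretic regularity, and every inter model set is an almost model set.

Call $A,B\subseteq G$ \emph{commensurable}, and write $A\sim B$, if $A\subseteq FB$ and $B\subseteq FA$ for some finite $F\subseteq G$. All almost model sets of a given scheme are commensurable. Indeed, for compact $K$ and non-empty open $U$, denseness of $L^\star$ gives a finite $F\subseteq L$ with $K\subseteq F^\star U$, whence $\Lambda_K\subseteq F\Lambda_U$. We may thus speak of a scheme being commensurable with a set, or with another scheme.

\begin{defi}\label{def:CP}
Let $\Gamma\subseteq G$ be an almost model set. Its \emph{commensurator} is the group
\[
C(\Gamma)=\{g\in G: g\Gamma g^{-1}\sim\Gamma\}\ .
\]
Consider all sequences $(B_n)_{n\ge0}$ of subsets of $C(\Gamma)$ such that
\begin{equation}\label{eq:chain}
e\in B_n=B_n^{-1}\ ,\qquad B_{n+1}B_{n+1}\subseteq B_n\ ,\qquad B_n\sim\Gamma
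\end{equation}
for all $n$. Let $\cN(\Gamma)$ be the family of sets occurring in these sequences, and let $P(\Gamma)$ be the intersection of all members of $\cN(\Gamma)$.
\end{defi}

These objects depend only on the commensurability class of $\Gamma$. We will see that $P(\Gamma)$ is the smallest kernel of a star map among the schemes commensurable with $\Gamma$. Our first result is the general criterion.

\begin{theorem}\label{thm:crit}
Let $G$ be a locally compact group that is $\sigma$-compact or abelian. Let $\Gamma$ be a $(U,K)$-almost model set in a scheme $(G,H,\cL)$, and let $a\in G$. Then $a\Gamma$ is a model set if and only if
\[
a\in C(\Gamma)\qquad\text{and}\qquad \Gamma P(\Gamma)=\Gamma\ .
\]
In that case, $a\Gamma$ is a model set with window $W'$ in a scheme $(G,H',\cL')$ such that the following hold.
\begin{itemize}
\item[(a)] The kernel of the star map is $P(\Gamma)$.
\item[(b)] $W'$ inherits each of the properties $(T)$ and $(M)$ from $(U,K)$.
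\item[(c)] $(G,H',\cL')$ is uniform if $(G,H,\cL)$ is uniform.
\item[(d)] $H'$ is second countable if $G$ is $\sigma$-compact.
\end{itemize}
\end{theorem}

Two-sided translates are covered as well, since $a\Gamma b$ is conjugate to $ba\Gamma$. In abelian groups there is no obstruction. For $G=\RR^d$, the next statement is the main theorem of \cite{RS}.

\begin{theorem}\label{thm:abelian}
Let $G$ be any locally compact abelian group. Then every translate of an almost model set is a model set in a scheme with injective star map, with a window that inherits $(T)$ and $(M)$. If $G$ is $\sigma$-compact, then the internal space can in addition be chosen second countable.
\end{theorem}

Call a Lie group \emph{linear} if it has a faithful continuous finite-dimensional representation.

\begin{theorem}\label{thm:levi}
Let $\Gamma\subseteq G$ be an almost model set, and assume one of the following.
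\begin{itemize}
\item[(a)] $G$ is a connected Lie group with linear Levi subgroup.
\item[(b)] $G$ is compactly generated, its finitely generated subgroups are residually finite, and $\Gamma$ comes from a uniform scheme.
\end{itemize}
Then $P(\Gamma)=\{e\}$. Hence $\Gamma$ is a model set in a scheme with injective star map and second countable internal space, with a window that inherits $(T)$ and $(M)$.
\end{theorem}

Case (a) includes all connected Lie groups that are linear, solvable or amenable. Case (b) includes uniform schemes over compactly generated linear groups over local fields.

The assumption on the Levi subgroup cannot be omitted, and for simple groups we can say how far it may be relaxed. Let $G$ be a connected Lie group with simple Lie algebra. Denote by $\nu(G)\in\NN\cup\{\infty\}$ the number of elements of $G$ that act trivially in every continuous finite-dimensional representation. Then $G$ is a $\nu(G)$-fold cover of its largest linear quotient. For example, the $m$-fold connected cover of $\mathrm{Sp}_{2n}(\RR)$ has $\nu(G)=m$.

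\begin{theorem}\label{thm:simple}
Let $G$ be a connected Lie group with simple Lie algebra $\fg$.
\begin{itemize}
\item[(a)] If $\nu(G)\ge3$, then $G$ contains an inter regular model set that is not a model set. It can be chosen to differ from a regular model set by one point, and not to be commensurable with a lattice in $G$.
\item[(b)] If $\nu(G)\le2$, then every almost model set $\Gamma\subseteq G$ satisfies the conclusion of Theorem~\ref{thm:levi}, except possibly when $\nu(G)=2$, $\fg\cong\mathfrak{su}(n,1)$ with $n\ge2$, and $\Gamma$ is commensurable with a non-arithmetic lattice in $G$.
\item[(c)] If $\nu(G)=2$ and $\fg\cong\mathfrak{su}(n,1)$ with $n\ge2$, then all inter model sets in $G$ are model sets if and only if all non-arithmetic lattices in $G$ are residually finite.
\end{itemize}
\end{theorem}

For point sets that are not commensurable with a lattice, the condition $\nu(G)\le2$ is thus necessary and sufficient in every simple Lie group. We do not decide the residual finiteness question in (c), and we refer to \cite{Sto} for background on it.

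Finally, invariance under translation is essentially an abelian phenomenon.

\begin{theorem}\label{thm:shift}
Let $G$ be a connected locally compact group that contains a model set. Then the following are equivalent.
\begin{itemize}
\item[(i)] Every translate of an almost model set in $G$ is a model set.
\item[(ii)] Every translate of a regular model set in $G$ is an almost model set.
\item[(iii)] $G$ is abelian or compact.
\end{itemize}
\end{theorem}

Theorems~\ref{thm:crit} and~\ref{thm:abelian} are proved in Section~\ref{sec:second}, using the scheme constructed in Section~\ref{sec:univ}. The remaining three theorems are proved in Sections~\ref{sec:levi}, \ref{sec:simple} and~\ref{sec:shift}.

\section{Universal cut-and-project schemes}\label{sec:univ}

We start with some standard modifications of a scheme. The one in part (c) is used for abelian groups in \cite{LRS}. Let us say that a homomorphism $L\to H$ with dense range \emph{is a star map} if its graph is a lattice in $G\times H$.

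\begin{lemma}\label{lem:mod}
Let $L$ be a subgroup of $G$, and let $\star:L\to H$ be a homomorphism with dense range in a locally compact group.
\begin{itemize}
\item[(a)] Let $H_1\subseteq H$ be an open subgroup with preimage $L_1\subseteq L$. Then $\star$ is a star map if and only if its restriction $L_1\to H_1$ is.
\item[(b)] Let $q:H\to H_1$ be a continuous proper homomorphism onto a locally compact group. Then $\star$ is a star map if and only if $q\circ\star$ is.
\item[(c)] If $\star$ is a star map and $\rho$ is a homomorphism from $L$ to a compact group, then $x\mapsto(x^\star,\rho(x))$ is a star map into the closure of its range.
\item[(d)] If $\star$ is a star map and $H$ is connected, then its restriction to a subgroup $L_1\subseteq L$ of finite index is a star map into $H$.
\end{itemize}
In each case the two schemes are commensurable, and one is uniform if and only if the other is.
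\end{lemma}

\begin{proof}
For a discrete subgroup $\cL\subseteq G\times H$, a right Haar measure induces a Radon measure on $(G\times H)/\cL$. It is finite exactly if $\cL$ is a lattice. Let $\cL$ be the graph of $\star$.

\noindent ``(a)'' The two graphs agree near the identity, so one is discrete if and only if the other is. By denseness, $(G\times H_1)\cL=G\times H$. Hence the two quotient spaces agree, together with their topologies and measures.

\noindent ``(b)'' The map $\mathrm{id}\times q$ is continuous, proper and injective on $\cL$. Thus $\cL$ is discrete if and only if its image is. The map sends Haar measure to Haar measure. It therefore induces a proper surjection between the quotient spaces that preserves the measures, after normalisation.

\noindent ``(c)'' The projection from the closure of the range to $H$ is proper with dense image. Hence it is onto, and (b) applies.

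In these three cases, the two schemes have a model set in common.

\noindent ``(d)'' The closure of $L_1^\star$ has finite index in $H$, so it equals $H$. The graph of the restriction has finite index in $\cL$. If $L=FL_1$ with $F$ finite, then $\Lambda_W=\bigcup_{f\in F}f(L_1\cap\Lambda_{(f^\star)^{-1}W})$, which gives commensurability.
\end{proof}

The next construction is the Bohr compactification of an approximate subgroup, see Machado \cite[Sec.~3]{Mac}. The use of sequences as in \eqref{eq:chain} is taken from there and goes back to Hrushovski \cite{Hru1}. We prove the version that we need.

\begin{prop}[universal scheme]\label{prop:univ}
Let $\Gamma\subseteq G$ be an almost model set. There are a locally compact group $H_u$ and a star map $\tau:C(\Gamma)\to H_u$ with kernel $P(\Gamma)$ such that the following hold for every scheme $(G,H,\cL)$ commensurable with $\Gamma$.
\begin{itemize}
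\item[(a)] $L\subseteq C(\Gamma)$, and $H_L=\overline{\tau(L)}$ is an open subgroup of $H_u$ with $\tau^{-1}(H_L)=L$.
\item[(b)] There is a continuous, proper, open and surjective homomorphism $p:H_L\to H$ such that $p(\tau(x))=x^\star$ for all $x\in L$.
\item[(c)] The scheme defined by $\tau$ is commensurable with $\Gamma$. It is uniform if and only if $(G,H,\cL)$ is.
\end{itemize}
\end{prop}

\begin{proof}
Write $C$, $\cN$ and $P$ for the objects in Definition~\ref{def:CP}. For a scheme as in the statement and $x\in L$, we have $x\Lambda_Wx^{-1}=\Lambda_{x^\star W(x^\star)^{-1}}$. Hence $L\subseteq C$. It follows that $\Lambda_V\in\cN$ for every symmetric, precompact and open identity neighborhood $V\subseteq H$. In particular, $\cN$ is non-empty.

The family $\cN$ is invariant under conjugation by $C$. It is also closed under finite intersections. To see this, let $(B_n)$ and $(B_n')$ satisfy \eqref{eq:chain}. Then $\Gamma$ is covered by finitely many sets $X=fB_{n+1}\cap f'B'_{n+1}$, and $X\subseteq x(B_n\cap B_n')$ for any $x\in X$. Thus $B_n\cap B_n'\sim\Gamma$, and $(B_n\cap B_n')$ satisfies \eqref{eq:chain}.

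Consequently, $\cN$ is a base of identity neighborhoods for a group topology on $C$, which we call the \emph{$\cN$-topology}. In it, $P$ is the closure of $\{e\}$. Any member of $\cN$ is covered by finitely many translates of any other member, and a translate that meets $C$ is a translate by an element of $C$. So the members of $\cN$ are totally bounded. By Weil's completion theorem \cite{Weil}, $C/P$ is a dense topological subgroup of a locally compact group $H_u$, in which totally bounded sets are precompact. Let $\tau:C\to H_u$ be the resulting homomorphism.

\noindent ``(a)'' Any subgroup of $C$ that contains a member of $\cN$ is open and closed in the $\cN$-topology. Hence the closure of its image in $H_u$ is open and has that subgroup as its preimage. This applies to $L$.

\noindent ``(b)'' As $\Lambda_V\in\cN$ for all $V$ as above, $\star$ is continuous in the $\cN$-topology. Since $H$ is complete, $\star$ induces a continuous homomorphism $p:H_L\to H$. The open set $p^{-1}(V)$ lies in the closure of $\tau(\Lambda_V)$, which is compact. Every compact subset of $H$ lies in some such $V$, so $p$ is proper. Being closed with dense range, $p$ is a surjective quotient homomorphism, and hence open.

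\noindent ``(c)'' By Lemma~\ref{lem:mod}~(b), the map $\tau|_L:L\to H_L$ is a star map. By Lemma~\ref{lem:mod}~(a), so is $\tau$. The same lemma gives the remaining claims.
\end{proof}

Denote by $\Res(L)$ the intersection of all subgroups of finite index in a group $L$. Thus $L$ is residually finite if and only if $\Res(L)=\{e\}$. By Malcev's theorem, finitely generated linear groups are residually finite. By the Peter--Weyl theorem, the same then holds for finitely generated subgroups of compact groups.

\begin{cor}\label{cor:basic}
Let $\Gamma\subseteq G$ be an almost model set, and let $a\in G$.
\begin{itemize}
\item[(a)] Every scheme commensurable with $\Gamma$ satisfies $P(\Gamma)\subseteq\ker(\star)\cap\Res(L)$.
\item[(b)] If $a\Gamma$ is an almost model set, then $a\in C(\Gamma)$. If $a\Gamma$ is a model set, then also $\Gamma P(\Gamma)=\Gamma$.
\item[(c)] $\Gamma$ is commensurable with a scheme whose internal space is a connected Lie group. This scheme is uniform if $\Gamma$ comes from a uniform scheme.
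\end{itemize}
\end{cor}

\begin{proof}
``(a)'' Proposition~\ref{prop:univ} gives $P(\Gamma)\subseteq\ker(\star)$. Apply this also to the schemes of Lemma~\ref{lem:mod}~(c), with $\rho$ ranging over the finite quotients of $L$.

\noindent ``(b)'' Any scheme for $a\Gamma$ is commensurable with $\Gamma$. Thus both $\Gamma$ and $a\Gamma$ lie in the group $C(\Gamma)$, and so does $a$. A model set is invariant under right multiplication by the kernel of its star map, so the second claim follows from (a).

\noindent ``(c)'' We argue as in \cite[App.~A]{BH}. By the Gleason--Yamabe theorem, $H$ has an open subgroup whose quotient by a compact normal subgroup is a connected Lie group. Now use Lemma~\ref{lem:mod}~(a) and (b).
\end{proof}

A non-trivial group $P(\Gamma)$ leads to counterexamples.

\begin{lemma}\label{lem:counter}
A group $G$ contains an inter regular model set that is not a model set in each of the following cases.
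\begin{itemize}
\item[(a)] There is a scheme $(G,H,\cL)$ with non-discrete $H$ whose model sets $\Lambda$ have $P(\Lambda)\ne\{e\}$. Here the example is a regular model set of this scheme with one point added.
\item[(b)] $G$ has a finitely generated lattice $L$ such that $\Res(L)$ is non-trivial and of infinite index.
\end{itemize}
\end{lemma}

\begin{proof}
``(a)'' Take a real $f\in C_c(H)$ with $f(e)=1$. For all but countably many $t\in(0,1)$, the set $V=\{f>t\}$ has a null boundary. Then $W=V\setminus\{e\}$ is non-empty and open, and its boundary is null and contains $e$. Hence $\Gamma=\Lambda_W\cup\{e\}$ is an inter regular model set. It meets $\ker(\star)$ only in $e$, so $\Gamma P(\Gamma)\ne\Gamma$. Now apply Corollary~\ref{cor:basic}~(b).

\noindent ``(b)'' The lattice $L$ is a model set with trivial internal space. By Proposition~\ref{prop:univ}, the group $L/P(L)$ embeds in the compact group $H_L$. It is therefore residually finite, which gives $P(L)\supseteq\Res(L)\neq\{e\}$. By Lemma~\ref{lem:mod}~(c), the profinite completion of $L$ is the internal space of a commensurable scheme. It is infinite and compact, so (a) applies.
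\end{proof}

\section{Second countable internal spaces and Borel windows}\label{sec:second}

The following lemma is a non-abelian variant of \cite[Prop.~5.1]{RS}. It also keeps track of property $(T)$ and of the kernel of the star map.

\begin{lemma}\label{lem:second}
Let $G$ be $\sigma$-compact, and let $\Gamma$ be a $(U,K)$-almost model set in $(G,H,\cL)$. Then $\Gamma$ is a $(U',K')$-almost model set in a scheme with second countable internal space whose star map has the same kernel. Uniformity and each of the properties $(T)$ and $(M)$ are preserved.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mod}~(a), we may replace $H$ by a compactly generated open subgroup containing $K$. Then $L$ is countable. Choose compact sets $K_n\subseteq U$ with $m_H(U\setminus K_n)<1/n$. There is a countable family of open identity neighborhoods in $H$ that contains
\begin{itemize}
\item for each $x\in L\setminus\ker(\star)$, a set $V$ with $x^\star\notin V$,
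\item for each $x\in\Lambda_U$, a set $V$ with $x^\star V\subseteq U$,
\item for each $n$, a set $V_n$ with $K_nV_n\subseteq U$ and $m_H(KV_n\setminus K)<1/n$.
\end{itemize}
By the Kakutani--Kodaira theorem \cite[Thm.~8.7]{HR}, the intersection of this family contains a compact normal subgroup $Q$ such that $H'=H/Q$ is second countable. Let $q:H\to H'$ be the quotient map. By Lemma~\ref{lem:mod}~(b), $q\circ\star$ is a star map and uniformity is preserved. The first condition shows that the kernel is unchanged.

Define $K'=q(K)$ and $U'=H'\setminus q(H\setminus U)$. As $q$ is closed, $U'$ is open. From $q^{-1}(U')\subseteq U$ we get $U'\subseteq K'$ and $\Lambda'_{U'}\subseteq\Gamma\subseteq\Lambda'_{K'}$. By the second condition, $U'$ contains $q(L^\star\cap U)$, which is dense in $q(\overline U)$. Thus $U'$ is non-empty, and $(T)$ is preserved. By the third condition, $q^{-1}(K'\setminus U')\subseteq KV_n\setminus K_n$, and the latter set has measure at most $m_H(K\setminus U)+2/n$. Hence $(M)$ is preserved.
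\end{proof}

If $G$ is not $\sigma$-compact, then $\Gamma$ may be uncountable, and measurability of the window needs an argument.

\begin{lemma}\label{lem:borel}
Let $G$ be abelian, and let $\Gamma\subseteq G$ be an almost model set. Then $C(\Gamma)=G$, the map $\tau:G\to H_u$ is injective, and every subset of $\tau(G)$ is a Borel subset of $H_u$.
\end{lemma}

\begin{proof}
The first claim is clear. We write $G$ and $\TT=\RR/\ZZ$ additively. As an abstract group, $G$ embeds in a divisible group, which is a direct sum of copies of $\QQ$ and of Pr\"ufer groups. Each summand embeds in the countable group $D=(\QQ+\QQ\sqrt2)/\ZZ\subseteq\TT$. We obtain an injective homomorphism $\iota:G\to\TT^J$, for some set $J$, such that each $\iota(x)$ has finite support and coordinates in $D$.

By Lemma~\ref{lem:mod}~(c), the map $(\tau,\iota)$ is a star map. Applying Proposition~\ref{prop:univ}~(b) to it gives a continuous map $\Phi:H_u\to\TT^J$ with $\Phi\circ\tau=\iota$. In particular, $\tau$ is injective.

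For $n\ge0$ and finite $F\subseteq D\setminus\{0\}$, let $X_{n,F}$ be the set of $x\in G$ such that $\iota(x)$ has exactly $n$ nonzero coordinates, all lying in $F$. These countably many sets cover $G$. Fix $x\in X_{n,F}$. For each $j$ in the support of $\iota(x)$, choose an open $O_j\subseteq\TT$ with $O_j\cap(F\cup\{0\})=\{\iota(x)_j\}$. The $n$ conditions $\Phi(h)_j\in O_j$ define an open subset of $H_u$ that meets $\tau(X_{n,F})$ only in $\tau(x)$. Hence every subset of $\tau(X_{n,F})$ is a discrete subspace of $H_u$. A discrete subspace of a Hausdorff space is open in its closure, and therefore Borel.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:crit} and~\ref{thm:abelian}]
The two conditions in Theorem~\ref{thm:crit} are necessary by Corollary~\ref{cor:basic}~(b). Assume that they hold. With the notation of Proposition~\ref{prop:univ}, put
\[
U_u=\tau(a)p^{-1}(U)\ ,\qquad K_u=\tau(a)p^{-1}(K)\ .
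\]
Then $\tau^{-1}(U_u)=a\Lambda_U$ and $\tau^{-1}(K_u)=a\Lambda_K$. So $a\Gamma$ is a $(U_u,K_u)$-almost model set in the universal scheme. As $p$ is continuous and open, we have $\overline{p^{-1}(U)}=p^{-1}(\overline U)$. As $p$ is proper and onto, it sends Haar measure on $H_L$ to Haar measure on $H$. Since $H_L$ is open and closed in $H_u$, the pair $(U_u,K_u)$ inherits $(T)$ and $(M)$.

If $G$ is $\sigma$-compact, we now apply Lemma~\ref{lem:second}. Otherwise we keep the universal scheme. In both cases, $a\Gamma$ is a $(U',K')$-almost model set in a scheme $(G,H',\cL')$ satisfying (a), (c) and (d), where $(U',K')$ inherits $(T)$ and $(M)$. Denote its star map by $\star$. Following \cite[Prop.~2.4]{RS}, put $W'=U'\cup(a\Gamma)^\star$. Then
\[
\Lambda'_{W'}=\Lambda'_{U'}\cup a\Gamma P(\Gamma)=a\Gamma\ ,\qquad U'\subseteq(W')^\circ\subseteq\overline{W'}\subseteq K'\ .
\]
Thus $W'$ is precompact, has interior points and satisfies (b). If $G$ is $\sigma$-compact, then $W'$ is Borel because $\cL'$ is countable. Otherwise $G$ is abelian, and $W'$ is Borel by Lemma~\ref{lem:borel}.

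This proves Theorem~\ref{thm:crit}. For abelian $G$, Lemma~\ref{lem:borel} shows that $C(\Gamma)=G$ and that $P(\Gamma)$ is trivial, which gives Theorem~\ref{thm:abelian}.
\end{proof}

\begin{remark}
The assumptions on $G$ in these two theorems cannot be dropped.
\begin{itemize}
\item[(a)] Let $\Gamma=G$ be a discrete abelian group of cardinality larger than $2^{\aleph_0}$. Then $\Gamma$ admits no injective map into a second countable internal space.
\item[(b)] Let $G$ be $\mathrm{SO}(3)$ with the discrete topology, let $H=\mathrm{SO}(3)$ with its usual topology, and let $\star$ be the identity. A non-Borel set $\Gamma$ between an open ball and its closure is an inter regular model set with $P(\Gamma)=\{e\}$. Finitely many translates of $\Gamma$ cover $G$, and $\Gamma$ generates $G$. So any scheme for $\Gamma$ has $L=G$ and compact internal space. By van der Waerden's continuity theorem, its star map is continuous on $\mathrm{SO}(3)$. Hence $\Gamma$ has no Borel window.
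\item[(c)] Let $G=\FF_2^{(\NN)}\times\FF_2^{(\NN)}\times\FF_2$ be the discrete Heisenberg group. Its standard generators satisfy $[x_i,y_j]=z^{\delta_{ij}}$, and its commutator subgroup is $\{e,z\}$. For $\Gamma=G$, the group $H_u$ is compact. Given a symmetric, conjugation invariant identity neighborhood $V\subseteq H_u$, there are $i\ne j$ with $\tau(x_i^{-1}x_j)\in V$. Then $\tau(z)=\tau([x_i^{-1}x_j,y_j])\in VV$. Thus $z\in P(\Gamma)$, and Lemma~\ref{lem:counter}~(a) applies with $H=\FF_2^\NN\times\FF_2^\NN$. So Theorem~\ref{thm:abelian} can fail when the commutator subgroup has just two elements.
\end{itemize}
\end{remark}

\section{Lie groups with linear Levi subgroup}\label{sec:levi}

We use the following facts about a lattice $\Delta$ in a connected Lie group $M$.
\begin{itemize}
\item[(L1)] $\Delta$ is finitely generated, see \cite{GS}.
\item[(L2)] If $M$ has no non-trivial compact connected normal subgroup, then its nilradical $N$ is simply connected, and $\Delta\cap N$ is a lattice in $N$, see \cite[Lem.~3.9]{Mos} and \cite{Geng}. Hence the $\ZZ$-span of $\log(\Delta\cap N)$ is a lattice in the Lie algebra of $N$ \cite[Thm.~2.12]{Rag}.
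\item[(L3)] $\Delta$ meets the amenable radical of $M$ in a lattice, see \cite[Lem.~2.1]{GS} and \cite[Cor.~5.17]{Rag}. Here the amenable radical is the largest closed normal amenable subgroup. The quotient of $M$ by it is semisimple, with trivial center and without compact factors.
\end{itemize}
Results related to the next proposition are discussed in \cite[Sec.~4]{Sto}. We give a proof, as we have no reference for it in this form.

\begin{prop}\label{prop:rf}
Let $G$ and $H$ be connected Lie groups, and assume that $G$ has a linear Levi subgroup $\Sigma$. Then the projection $L\subseteq G$ of any lattice in $G\times H$ is residually finite.
\end{prop}

\begin{proof}
Let $R$ be the universal cover of the radical of $G$, and let $\widehat G=R\rtimes\Sigma$. The natural map $\widehat G\to G$ is a covering, with discrete central kernel $D$. The preimage $\widehat L$ of $L$ is the projection of a lattice in $\widehat G\times H$, so it is finitely generated by (L1). As $L=\widehat L/D$, we must show that $D$ is closed in the profinite topology of $\widehat L$.

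Let $\mathfrak r$ and $\fn$ be the radical and the nilradical of the Lie algebra $\fg$ of $G$. Call a finite-dimensional real representation \emph{integral} if the $\ZZ$-span of its image is a finitely generated additive group. This property passes to subquotients and to finite direct sums.

\smallskip
\noindent\emph{Step 1: The adjoint representation of $\widehat L$ on $\fn$ is integral.} Let $Q$ be the largest compact connected normal subgroup of $\widehat G\times H$. Our lattice projects to a lattice in $(\widehat G\times H)/Q$. By (L2), it preserves a lattice in the Lie algebra of the nilradical of that quotient, so it acts integrally on this Lie algebra. The latter contains $\fn$ as a subrepresentation. Indeed $Q\cap R=\{e\}$, because a simply connected solvable Lie group has no non-trivial compact subgroup.

\smallskip
\noindent\emph{Step 2: We embed $\widehat G$ in a group $Y_1\rtimes M_1$, with $Y_1$ simply connected nilpotent and $M_1$ linear. The image of $\widehat L$ in $M_1$ will act integrally on the Lie algebra $\fy_1$ of $Y_1$, and $D\cap Y_1$ will have finite index in $D$.}

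Since $R$ and $\Sigma$ are linear, so is $\widehat G$ \cite[Ch.~XVIII]{Hoc}. Fix a faithful real representation. Let $G^a$ be the group of real points of the Zariski closure of $\widehat G$, with Lie algebra $\fg^a$. Write $G^a=Y\rtimes M$, where $Y$ is the unipotent radical, with Lie algebra $\fy$, and $M$ is reductive. Decompose $g=y(g)m(g)$ accordingly.

By Chevalley's theorem, $[\fg^a,\fg^a]=[\fg,\fg]$. Therefore $[\fg^a,\fy]$ is a nilpotent ideal of $\fg$ and lies in $\fn$. It follows that each composition factor of the $G^a$-module $\fy$ is, as a representation of $\widehat L$, trivial or a subquotient of $\fn$. The group $Y$ acts trivially on these factors, and $\fy$ is isomorphic to their direct sum as an $M$-module. By Step~1, the representation $g\mapsto\Ad(m(g))|_{\fy}$ of $\widehat L$ is integral.

Let $R_1\subseteq R$ be the connected subgroup with Lie algebra $[\fg,\mathfrak r]$. As $R$ is simply connected, $R_1$ is the kernel of a homomorphism $(\alpha,\sigma):\widehat G\to\RR^b\times\Sigma$, where $\RR^b=R/R_1$ and $\sigma$ is the projection. The ideal $[\fg,\mathfrak r]$ acts nilpotently in every finite-dimensional representation, so $R_1\subseteq Y$. Put $Y_1=Y\times\RR^b$ and $M_1=\Ad(M)\times\Sigma$, where $\Ad$ is the adjoint representation on $\fg^a$. Let $\Ad(M)$ act on $Y$ by conjugation, and let all other actions between the factors be trivial. Then
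\[
g\longmapsto\bigl((y(g),\alpha(g)),\,(\Ad(m(g)),\sigma(g))\bigr)
\]
is a homomorphism $\widehat G\to Y_1\rtimes M_1$. Its kernel lies in $R_1$, where $y(g)=g$, so it is injective.

Any $d\in D$ is central in $G^a$. Hence $\Ad(m(d))=\Ad(y(d))^{-1}$ lies in $\Ad(M)\cap\Ad(Y)$. This is a normal unipotent subgroup of the completely reducible group $\Ad(M)$, and thus trivial. Moreover, $\sigma(d)$ lies in the center of $\Sigma$, which is finite because $\Sigma$ is linear. So $D_1=D\cap Y_1$ has finite index in $D$.

\smallskip
\noindent\emph{Step 3: We have $\widehat L\subseteq Y'\rtimes M'$ with finitely generated subgroups $Y'\subseteq Y_1$ and $M'\subseteq M_1$.} Let $M'$ be the image of $\widehat L$ in $M_1$, and let $y_1,\dots,y_r$ be the $Y_1$-components of a finite generating set of $\widehat L$. By integrality, the $\ZZ$-span $A_1\subseteq\fy_1$ of the $M'$-orbits of the $\log y_i$ is finitely generated. Let $A_{j+1}$ be the $\ZZ$-span of $[A_1,A_j]$. Choose a common denominator $c$ of the finitely many coefficients in the Campbell--Hausdorff formula for $\fy_1$, and put
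\[
B=\sum_{j\ge1}c^{1-j}A_j\ .
\]
This additive group is finitely generated and $M'$-invariant, and $[B,B]\subseteq cB$. Hence $Y'=\exp B$ is an $M'$-invariant subgroup of $Y_1$ containing all $y_i$. It is finitely generated, because the lower central series of $Y_1$ induces a finite filtration of $Y'$ whose quotients are subquotients of $B$.

\smallskip
\noindent\emph{Step 4: $D$ is closed in the profinite topology of $Y'\rtimes M'$.} It suffices to prove this for its finite index subgroup $D_1\subseteq Y'$. An element outside $Y'$ is separated from $D_1$ in a finite quotient of the finitely generated linear group $M'$. Now let $y\in Y'\setminus D_1$. By another theorem of Malcev, each subgroup of a finitely generated nilpotent group is an intersection of subgroups of finite index. So $y\notin D_1Y''$ for some characteristic subgroup $Y''\subseteq Y'$ of finite index. Then $Y''\rtimes M'$ has finite index in $Y'\rtimes M'$, and the coset $y(Y''\rtimes M')$ misses $D_1$.

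Since the inclusion $\widehat L\to Y'\rtimes M'$ is continuous for the profinite topologies, $D$ is closed in $\widehat L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
By Corollary~\ref{cor:basic}~(c), $\Gamma$ is commensurable with a scheme $(G,H,\cL)$ in which $H$ is a connected Lie group. In case (a), $L$ is residually finite by Proposition~\ref{prop:rf}. In case (b), $\cL$ is a cocompact lattice in a compactly generated group. So $L$ is finitely generated, and hence residually finite by assumption. In both cases, Corollary~\ref{cor:basic}~(a) gives $P(\Gamma)=\{e\}$. As $G$ is $\sigma$-compact, Theorem~\ref{thm:crit} applies.
\end{proof}

\section{Simple Lie groups}\label{sec:simple}

Let $G$ be a connected Lie group with simple Lie algebra $\fg$. In view of Theorem~\ref{thm:levi}, we assume $\nu(G)\ge2$. Then $\fg$ is neither compact nor complex. Write $G=\widetilde G/D$, where $\widetilde G$ is the universal cover, and let $\overline G$ be the adjoint group.

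Let $\bG_0$ be the algebraically simply connected real algebraic group with Lie algebra $\fg$. The group $\bG_0(\RR)$ is connected. Let $\Pi$ be the kernel of $\widetilde G\to\bG_0(\RR)$. Every continuous finite-dimensional representation of $\widetilde G$ is trivial on $\Pi$, and $\widetilde G/\Pi D$ is linear. Hence $\nu(G)=[\Pi:\Pi\cap D]$. The non-trivial group $\Pi$ is infinite cyclic if $\fg$ is of Hermitian type, and of order two otherwise \cite{Ada,Pra}.

For a number field $k$, we write $\cO_k$, $\bA$ and $\bA_f$ for its rings of integers, adeles and finite adeles. Standard facts on arithmetic lattices and strong approximation can be found in \cite{Mar}.

\subsection{Covers of degree at least three}

Assume $\nu(G)\ge3$, so that $\fg$ is of Hermitian type. Choose a $\QQ$-isotropic $\QQ$-form $\bG$ of $\bG_0$, which exists for every non-compact $\fg$, see \cite{Mor}. For $\fg=\mathfrak{su}(r,s)$, take the special unitary group of a Hermitian form over $\QQ(i)$ with diagonal entries $\pm1$. Put $k=\QQ(\sqrt2)$. The two real places of $k$ embed $\Delta=\bG(\cO_k)$ as an irreducible lattice in $\bG_0(\RR)\times\bG_0(\RR)$. By strong approximation, $\bG(k)$ is dense in $\bG(\bA_f)$. We need two further results.
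\begin{itemize}
\item[(A1)] Every subgroup of finite index in $\Delta$ contains a principal congruence subgroup.
\item[(A2)] The group of classes of topological central extensions of $\bG(\bA)$ by the circle that split over $\bG(k)$ has at most two elements.
\end{itemize}
Statement (A2) is a case of the computation of the metaplectic kernel by Prasad and Rapinchuk \cite{PR1}, see \cite[Thm.~3]{PR2}. For (A1), note that $\bG$ is $k$-isotropic and has total real rank at least two over $k$. So its congruence kernel is central \cite{Ser,RagC}. It is then trivial by \cite[Sec.~3.5, Thms.~2 and 3]{PR2}, since $\bG_0(\RR)$ is not topologically simply connected.

Let $\widetilde\Delta\subseteq\widetilde G\times\widetilde G$ be the preimage of $\Delta$. It is finitely generated by (L1). The next lemma and its proof are essentially due to Deligne \cite{Del}. In the proof, we write the circle $\TT$ multiplicatively.

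\begin{lemma}\label{lem:deligne}
For every $c\in\Pi\times\Pi$ we have $c^2\in\Res(\widetilde\Delta)$.
\end{lemma}

\begin{proof}
Let $\Theta\subseteq\widetilde G\times\widetilde G$ be the preimage of $\bG(k)$. It commensurates $\widetilde\Delta$. So the subgroups of finite index in $\widetilde\Delta$ form a base of identity neighborhoods for a group topology on $\Theta$. Let $j:\Theta\to E$ be the Hausdorff completion. The group $E$ is locally compact and second countable, and $\ker(j)=\Res(\widetilde\Delta)$. The closure $A$ of $j(\Pi\times\Pi)$ is compact and central. By (A1) and strong approximation, $E/A\cong\bG(\bA_f)$.

For a continuous character $\chi$ of $A$, define
\[
E_\chi=\bigl((\widetilde G\times\widetilde G)\times E\times\TT\bigr)\big/\bigl\{(c,b,\chi(j(c)b^{-1})): c\in\Pi\times\Pi,\ b\in A\bigr\}\ .
\]
This is a topological central extension of $\bG(\bA)$ by $\TT$, and its class depends homomorphically on $\chi$. The homomorphism $\Theta\to E_\chi$ given by $\theta\mapsto(\theta,j(\theta),1)$ is trivial on $\Pi\times\Pi$. Hence it splits $E_\chi$ over $\bG(k)$.

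By (A2), the extension $E_{\chi^2}$ is trivial. So there is a homomorphism $E_{\chi^2}\to\TT$ that is the identity on $\TT$. It is trivial on the image of the perfect group $\widetilde G\times\widetilde G$. Evaluating it at $(c,e,\chi(j(c))^2)$, which represents the identity of $E_{\chi^2}$, gives $\chi(j(c^2))=1$. As $\chi$ was arbitrary, $j(c^2)=e$.
\end{proof}

This does not yet bound $P(\Gamma)$ from below, since a star map need not come from finite quotients. We show that any compact extension of the internal space is controlled by finite quotients of $\widetilde\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:simple}~(a)]
Let $\cL$ be the image of $\widetilde\Delta$ in $G\times\overline G$. As $\Pi$ has finite index in the center of $\widetilde G$, the full preimage of $\cL$ contains $\widetilde\Delta$ with finite index. Thus $\cL$ is a lattice. It projects densely to $\overline G$ by irreducibility. It projects injectively to $G$, since an element of $\bG(k)$ that is central at one real place is central at the other. So $(G,\overline G,\cL)$ is a scheme. Let $\tau$ and $p:H_L\to\overline G$ be the maps that Proposition~\ref{prop:univ} associates with its model sets.

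Let $z$ generate $\Pi$, and put $x_0=z^2D\in L$. Then $x_0\ne e$ because $\nu(G)\ge3$. We claim that $\tau(x_0)=e$.

Suppose otherwise. The group $H_L$ is almost connected, as $\ker(p)$ is compact and $\overline G$ is connected. By the Gleason--Yamabe theorem, it has a compact normal subgroup $Q$ with $\tau(x_0)\notin Q$ such that $H_1=H_L/Q$ is a Lie group. Since $\overline G$ has no non-trivial compact normal subgroup, $Q\subseteq\ker(p)$. We obtain homomorphisms
\[
\tau_1:L\to H_1\ ,\qquad p_1:H_1\to\overline G\ ,
\]
where $p_1\circ\tau_1=\star$ and $\tau_1(x_0)\ne e$, and where $p_1$ is onto with compact kernel $Q_1$.

By Levi's theorem, the differential of $p_1$ has a section that is a Lie algebra homomorphism. It integrates to $s:\widetilde G\to H_1$ such that $p_1\circ s$ is the canonical map $\widetilde G\to\overline G$. The automorphism group of the compact Lie group $Q_1$ has compact identity component, and $\widetilde G$ has no non-trivial continuous homomorphism to a compact Lie group. Hence $s(\widetilde G)$ centralises $Q_1$. It follows that
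\[
\rho:\widetilde\Delta\to Q_1\ ,\qquad \rho(g_1,g_2)=\tau_1(g_1D)\,s(g_2)^{-1}\ ,
\]
is a homomorphism. Its image is a finitely generated subgroup of a compact group, and thus residually finite. Lemma~\ref{lem:deligne} now gives $\tau_1(x_0)=\rho(z^2,e)=e$, a contradiction.

Therefore $x_0\in P(\Lambda)$ for the model sets $\Lambda$ of our scheme, and Lemma~\ref{lem:counter}~(a) provides the example. If it were commensurable with a lattice $L_0\subseteq G$, then $H_{L_0}$ would be a compact open subgroup of $H_u$. Then $p(H_{L_0}\cap H_L)$ would be a compact open subgroup of the non-compact connected group $\overline G$, which is impossible.
\end{proof}

\begin{remark}
The above scheme is not uniform. Uniform counterexamples also exist in connected Lie groups. Raghunathan \cite{RagT} found cocompact lattices in finite covers of certain groups $\mathrm{Spin}(2,n)$ that are not residually finite. Their adjoint images are infinite and residually finite, so Lemma~\ref{lem:counter}~(b) applies.
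\end{remark}

\subsection{Double covers}

Assume now $\nu(G)=2$. As $\Pi$ is cyclic, $\bG_0(\RR)$ has a unique connected double cover $G_2$. The group $G$ is a quotient of $G_2$ by a finite central subgroup, and the kernel $\mu$ of $G_2\to\bG_0(\RR)$ injects into $G$. We obtain injective star maps from the metaplectic cover.
\begin{itemize}
\item[(A3)] Let $\bG$ be an absolutely almost simple, simply connected group over a number field $k$. Let $v$ be a real place such that $\bG(k_v)$ is not topologically simply connected. Then there is a topological central extension $E$ of $\bG(\bA)$ by $\{\pm1\}$ that splits over $\bG(k)$ and in which the preimage of $\bG(k_v)$ is connected.
\end{itemize}
This extension comes from the canonical extension of $\bG$ by $\mathbf K_2$, see \cite[Thm.~4.7, Sec.~10]{BD}. For connectedness, note that $\bG$ has a long real root over $k_v$ \cite{Pra,Ada}. On the corresponding $\mathrm{SL}_2(\RR)$, the extension pulls back to the non-split metaplectic cover.

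\begin{proof}[Proof of Theorem~\ref{thm:simple}~(b) and (c)]
Let $\Gamma\subseteq G$ be an almost model set. By Corollary~\ref{cor:basic}~(c), it is commensurable with a scheme $(G,H,\cL)$ in which $H$ is a connected Lie group.

\smallskip
\noindent\emph{Step 1: Reduction to an irreducible lattice.} This reduction is familiar from the arithmeticity theorem for approximate lattices \cite{Hru2}. Let $A$ be the amenable radical of $H$. By (L3), $\cL$ meets $Z(G)\times A$ in a lattice. That lattice injects into the finite center $Z(G)$, so $A$ is compact. By Lemma~\ref{lem:mod}~(b), we may factor out $A$. Then $H$ is semisimple, possibly trivial, with trivial center and without compact factors.

The image $\cL_{\mathrm{ad}}$ of $\cL$ in $\overline G\times H$ is a lattice that meets $H$ in a finite group. If it were reducible, then $\overline G\times H$ would be a product of two non-trivial factors, each meeting $\cL_{\mathrm{ad}}$ in a lattice. One of them would lie in $H$, which is impossible. Hence $\cL_{\mathrm{ad}}$ is irreducible.

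\smallskip
\noindent\emph{Step 2: If $\cL_{\mathrm{ad}}$ is arithmetic, then $P(\Gamma)=\{e\}$.} By arithmeticity, there are a number field $k$, an absolutely almost simple, simply connected $k$-group $\bG$, and a continuous surjective homomorphism
\[
\phi:\prod_{w\mid\infty}\bG(k_w)\to\overline G\times H
\]
with compact kernel, such that $\phi(\bG(\cO_k))$ and $\cL_{\mathrm{ad}}$ have a common subgroup of finite index. The factor $\overline G$ corresponds to a real place $v$. We identify $\bG(k_v)$ with $\bG_0(\RR)$ so that $\phi$ restricts to the canonical map onto $\overline G$. The product $\bG^v$ of the other archimedean factors is mapped onto $H$.

Let $E$ be as in (A3), with splitting $\sigma:\bG(k)\to E$. The preimage of $\bG(k_v)$ in $E$ is $G_2$, and the kernel of $E\to\bG(\bA)$ is $\mu$. Choose a compact open subgroup $O\subseteq\bG(\bA_f)$ such that $\Delta_O=\bG(k)\cap O$ is torsion-free. Let $H'\subseteq E$ be the preimage of $\bG^v\times O$. Commutators between $G_2$ and $H'$ lie in $\mu$, and $G_2$ is connected, so these groups commute. Thus
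\[
\cL_2=\{(x,y)\in G_2\times H': xy\in\sigma(\Delta_O)\}
\]
is a group. It has index two in the preimage of the lattice $\Delta_O\subseteq\bG(k_v)\times\bG^v\times O$ under a fourfold covering. Hence $\cL_2$ is a lattice, and so is its image $\cL'$ in $G\times H'$. The projection of $\cL'$ to $H'$ contains $\mu$, and it is dense modulo $\mu$ by strong approximation with respect to $v$. It is therefore dense.

We show that $\cL'$ projects injectively to both factors. Let $(x,y)\in\cL_2$ with $xy=\sigma(\delta)$. Suppose that $y=e$, or that $x$ has trivial image in $G$. In either case $\delta$ is central in $\bG(k)$, so $\delta=e$ as $\Delta_O$ is torsion-free. Then $x=y^{-1}\in\mu$. Since $\mu$ injects into $G$, either assumption gives $x=y=e$. Thus $(G,H',\cL')$ is a scheme with injective star map.

The map $\phi$ induces a proper surjective homomorphism $H'\to H$. By Lemma~\ref{lem:mod}~(b), the image $\cL''\subseteq G\times H$ of $\cL'$ defines a scheme commensurable with $(G,H',\cL')$. The image of $\cL''$ in $\overline G\times H$ is $\phi(\Delta_O)$. As $Z(G)$ is finite, $\cL''$ and $\cL$ have a common subgroup of finite index. By Lemma~\ref{lem:mod}~(d), the scheme $(G,H',\cL')$ is commensurable with $\Gamma$. Corollary~\ref{cor:basic}~(a) gives $P(\Gamma)=\{e\}$.

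\smallskip
\noindent\emph{Step 3: The non-arithmetic case.} By Margulis' theorem \cite{Mar}, $\cL_{\mathrm{ad}}$ is arithmetic if $\overline G\times H$ has real rank at least two. In the remaining case, $H$ is thus trivial, $G$ has real rank one, and $\Gamma$ is commensurable with the non-arithmetic lattice $L\subseteq G$. The groups $\mathrm{Spin}(n,1)$ with $n\ge3$, $\mathrm{Sp}(n,1)$ and $F_{4(-20)}$ are topologically simply connected. As $\Pi$ is non-trivial, we get $\fg\cong\mathfrak{su}(n,1)$ for some $n\ge1$. If $L$ is residually finite, then $P(\Gamma)=\{e\}$ by Corollary~\ref{cor:basic}~(a).

For $n=1$ this always holds. Indeed, a finite index subgroup of $L$ is then a central extension of a free group, or of a closed orientable surface group, by a finite group, say of order $m$. In the first case the extension splits. In the second case it splits over any subgroup of index $m$, because restriction multiplies its class in top degree cohomology by $m$. Hence $L$ has a residually finite subgroup of finite index. Together with Theorem~\ref{thm:crit}, this proves (b) and the sufficiency of the condition in (c).

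Conversely, let $L\subseteq G$ be a lattice that is not residually finite. It is finitely generated, and its image in $\overline G$ is infinite and residually finite. So Lemma~\ref{lem:counter}~(b) applies, which completes the proof of (c).
\end{proof}

\section{Translates in connected groups}\label{sec:shift}

It remains to study the condition $a\in C(\Gamma)$.

\begin{lemma}\label{lem:central}
Let $G$ be connected, and let $\Gamma\subseteq G$ be an almost model set with $C(\Gamma)=G$. Then $\Gamma$ is covered by finitely many cosets of the center $Z(G)$, and $G/Z(G)$ is compact.
\end{lemma}

\begin{proof}
Take a model set $B=\Lambda_V\in\cN(\Gamma)$. It is countable, since $G$ is $\sigma$-compact. For $x\in B\setminus Z(G)$ and $y\in B$, the set $\{g\in G: g^{-1}xg=y\}$ is empty or a coset of the centraliser of $x$. This centraliser is a proper closed subgroup of a connected group, and hence nowhere dense. By Baire's theorem, some $g\in G$ lies in none of these sets. Then $B\cap gBg^{-1}\subseteq Z(G)$. As $g\in C(\Gamma)$, this intersection belongs to $\cN(\Gamma)$. In particular it is commensurable with $\Gamma$, which proves the first claim.

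Since $Z(G)$ contains a member of $\cN(\Gamma)$, the proof of Proposition~\ref{prop:univ}~(a) shows that $H_1=\overline{\tau(Z(G))}$ is open in $H_u$, with $\tau^{-1}(H_1)=Z(G)$. By Lemma~\ref{lem:mod}~(a), the group $G\times H_1$ has a lattice contained in $Z(G)\times H_1$. Hence $G/Z(G)$ has finite Haar measure, so it is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
(i)$\Longrightarrow$(ii) holds because model sets are almost model sets.

\noindent (ii)$\Longrightarrow$(iii): Every scheme has a regular model set, see the proof of Lemma~\ref{lem:counter}. By Corollary~\ref{cor:basic}~(b), we therefore have $C(\Gamma)=G$ for every almost model set $\Gamma$. Since one exists, Lemma~\ref{lem:central} shows that $G/Z(G)$ is compact. A connected locally compact group with this property has the form $\RR^d\times Q$, with $Q$ compact and connected \cite{GM}.

Suppose that $d\ge1$ and that $Q$ is not abelian. The non-trivial compact connected group $Q/Z(Q)$ has a non-trivial Lie quotient, which contains a circle. So some $q\in Q$ has infinite order modulo $Z(Q)$. Then $\{(n,q^{n_1}):n\in\ZZ^d\}$ is a lattice in $G$, and hence a regular model set. It meets infinitely many cosets of $Z(G)$, which contradicts Lemma~\ref{lem:central}. Thus $G$ is compact or abelian.

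\noindent (iii)$\Longrightarrow$(i): The abelian case is Theorem~\ref{thm:abelian}. If $G$ is compact, then any almost model set $\Gamma$ is finite and non-empty, so $\Gamma\sim\{e\}$. Hence $C(\Gamma)=G$ and $P(\Gamma)=\{e\}$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\end{document}
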